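\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\begin{document}

\begin{center}
\Large\bf On the convergence of the classical series \\ for thin vortex rings and self-gravitating rings
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The speed and shape of a steady vortex ring of small thickness $\varepsilon$ are classically expanded in powers of $\varepsilon$ and $\ln\varepsilon$. We prove that these series converge for a general vorticity profile, with or without swirl. The same holds for the series of Kowalewsky, Poincar\'e, Dyson and Ostriker for rotating self-gravitating rings. For uniform cores, the leading logarithms of all orders are summed in closed form.
\end{abstract}

\section{Introduction}

We study a steady vortex ring in an unbounded ideal fluid. In cylindrical coordinates it is described by the cross-section $D\subset\{r>0\}$ of its core, the azimuthal vorticity $\omega$ on $D$, and the speed $U$. The stream function in the frame of the ring is
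\begin{equation}\label{psi}
\Psi(r,z)=\frac1{2\pi}\int_D\sqrt{rr'}\,F_1(\sigma)\,\omega(r',z')\,dr'dz'-\frac{Ur^2}2,
\end{equation}
where
$$
\sigma=\frac{(r-r')^2+(z-z')^2}{rr'},\qquad F_j(\sigma)=\int_0^\pi\frac{\cos j\phi\;d\phi}{\sqrt{2-2\cos\phi+\sigma}}.
$$
The conditions of steady motion are
\begin{equation}\label{steady}
\Psi|_{\partial D}=\Psi_0={\rm const},\qquad \omega={\rm const}\cdot\Bigl(rf(\xi)+\frac{g(\xi)}r\Bigr),\qquad \xi=\frac{\Psi-\Psi_0}{\max_D\Psi-\Psi_0},
\end{equation}
with given functions $f,g$. Rings without swirl have $g=0$, and a function $g\geqslant0$ produces swirl. For $g$ of any sign this is the Grad--Shafranov problem for a plasma ring in a uniform axial field. We place the centroid of $D$ at $(1,0)$, denote the area of $D$ by $\pi\varepsilon^2$ and the circulation by $\Gamma>0$, and put
$$
L=\ln(8/\varepsilon).
$$

For a uniform core ($f=1$, $g=0$), Kelvin \cite{Ke} and Hicks \cite{Hi} found the first two terms of the series
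\begin{equation}\label{dyson}
U=\frac\Gamma{4\pi}\Bigl(L-\frac14-\frac38\Bigl(L-\frac54\Bigr)\varepsilon^2+\dots\Bigr),
\end{equation}
and Dyson \cite{Dy} found the next one. The existence of thin rings goes back to Lichtenstein \cite{Li1}. Fraenkel \cite{Fr1}, \cite{Fr2} established it for general profiles and justified the initial terms of the expansions. Recent work includes the uniqueness of thin uniform rings \cite{CQ} and a variational derivation of the Kelvin--Hicks formula up to $o(1)$ \cite{AW}. As far as we know, it has remained open whether the whole series converges, even for the uniform core.

Our assumption says that the profile admits a straight circular core with monotone stream function.
\medskip

{\bf Condition (H).} The functions $f,g$ are bounded and Borel on $[0,1]$ and H\"older continuous at the point $1$. Their sum $F=f+g$ satisfies $F(1)>0$, and for some $\gamma>0$ the problem
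$$
-(su')'=\gamma\,sF(u),\qquad u(0)=1,\quad u'(0)=0,\quad u(1)=0
$$
has a solution $u\in C^1[0,1]$ with $u'<0$ on $(0,1]$.
\medskip

Such a solution exists whenever $F$ is continuous and non-negative with $F(1)>0$: one solves the initial value problem up to the first zero of $u$ and rescales $s$. Thus all powers $f=\xi^n$, $n\geqslant0$, are allowed. Condition (H) also allows discontinuous and sign-changing profiles.
\medskip

{\bf Theorem 1.} {\it Under Condition {\rm (H)}, the problem $(\ref{psi})$, $(\ref{steady})$ has a solution for every small $\varepsilon>0$, with
\begin{equation}\label{Useries}
U=\frac\Gamma{4\pi}\bigl(L+W(\varepsilon^2,\varepsilon^2L)\bigr),\qquad W(\varepsilon^2,\varepsilon^2L)=\sum_{k=0}^\infty P_k(L)\,\varepsilon^{2k}.
\end{equation}
Here $W$ is holomorphic near the origin of ${\mathbb C}^2$, and $P_k$ is a polynomial of degree at most $k$. Up to a common translation, the streamlines $\xi=u(s)$, $0<s\leqslant1$, are the images of the circles $|y|=s$ under the map
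\begin{equation}\label{Qseries}
y\mapsto\varepsilon\,y\sqrt{1+Q/|y|^2},\qquad Q=\sum_{k=1}^\infty Q_k(y;L)\,\varepsilon^k,
\end{equation}
where $Q_k$ is a polynomial in $L$ of degree at most $k/2$. Both series converge absolutely, and uniformly in $y$ and $\varepsilon$, when $\varepsilon$ lies in a sector of any finite opening and small enough radius on the Riemann surface of the logarithm.}
\medskip

The bound on the degrees is sharp. For the uniform core we find the leading coefficient of every $P_k$, and none of them vanishes (Example 1).

Series of the same kind describe a fluid ring of density $\varrho$ that rotates with angular velocity $\Omega$ under its own gravity, possibly around a central mass $m$. In this problem
\begin{equation}\label{grav}
\Psi=2G\int_D\sqrt{r'/r}\,F_0(\sigma)\,\varrho\,dr'dz'+\frac{\Omega^2r^2}2+\frac{Gm}{\sqrt{r^2+z^2}},\qquad \Psi|_{\partial D}=\Psi_0,\quad\varrho={\rm const}\cdot f(\xi),
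\end{equation}
with $f\geqslant0$. Let $\bar\varrho$ be the mean of $\varrho$ over $D$, and let $\mu=m/(2\pi\bar\varrho)$. Kowalewsky \cite{Ko} computed corrections to Laplace's elliptic cross-section of the ring of Saturn. Poincar\'e \cite{Po} and Dyson \cite{Dy} treated the case $m=0$, Ostriker \cite{Os} treated polytropes $f=\xi^n$, and Lichtenstein \cite{Li2} constructed homogeneous rings by successive approximations. Horatschek and Petroff \cite{HP} carried Dyson's series to the 20th order. Their numerical evidence suggests convergence, even for rather thick rings, for which Wong \cite{Wo} had asserted divergence.

Laplace's ellipses are labelled by the axis ratio $p\geqslant1$. We put $M={\rm diag}(\alpha,\beta)$, where $\alpha=1/\beta=\sqrt p$, and
$$
\kappa=\frac{\alpha-\beta}{\alpha+\beta}=\frac{p-1}{p+1},\qquad \mu(p)=\frac{2p(p-1)}{(p+1)(3p^2+1)},\qquad h=\frac{p(3p+1)}{(p+1)(3p^2+1)}.
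$$

{\bf Theorem 2.} {\it Suppose that one of the following holds:

{\rm (a)} $\mu=0$, $p=1$, and $f\geqslant0$ satisfies Condition {\rm (H)} with $g=0$;

{\rm (b)} $f=1$, $\mu=\mu(p)$, and $2nh\ne1+\kappa^n$ for all integers $n\geqslant2$.

\noindent Then the problem $(\ref{grav})$ has a solution for every small $\varepsilon>0$, with
\begin{equation}\label{Oseries}
\frac{\Omega^2}{\pi G\bar\varrho}=2\mu+\varepsilon^2\bigl(L+W(\varepsilon^2,\varepsilon^2L)\bigr).
\end{equation}
The level curves of $\Psi$ in $D$ are given by the map $(\ref{Qseries})$ followed by $M$ and a translation. The function $W$ and the series for $W$ and $Q$ have all the properties listed in Theorem~$1$.}
\medskip

Only a discrete set of ratios is excluded in (b). Indeed, for bounded $p$ only finitely many $n$ can give equality, and each of these algebraic equations fails at $p=1$. The least excluded ratio is the root $p\approx2.594$ of $3p^4-6p^3-4p^2-2p+1$, where $\mu(p)$ attains its maximum.

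Taking the streamlines as the unknown is Fraenkel's idea \cite{Fr1}. Treating a logarithm as an independent variable and applying the implicit function theorem is also a known device: see \cite{GG} for power-logarithmic solutions of ODEs, and \cite{DLM} for domains with small holes. Our main tasks are to show that the logarithm enters only through $\varepsilon^2L$, that the equation is holomorphic in the streamlines although $f$ and $g$ are rough, and that its linearization is invertible for every profile in (H). We do not estimate the radius of convergence, so the question about thick rings discussed in \cite{Wo}, \cite{HP} is not decided here.

In Section 2 we rescale the two problems and separate the logarithm. Section 3 turns them into a holomorphic equation in a Banach space, and Section 4 deals with its linearization. Both theorems are proved in Section 5, and Section 6 works out the two uniform rings.

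\section{The problem in a rescaled form}

We treat the two problems together. The value $j=1$ and the upper signs refer to the vortex ring, for which we set $\mu=0$ and $p=1$. The value $j=0$ and the lower signs refer to the gravitating ring, for which we set $g=0$.

Put $(r,z)=(1+\varepsilon x_1,\varepsilon x_2)$. The cross-section becomes a domain $D_*$ of area $\pi$ with centroid $0$. Let $\varpi(x)$ be the constant multiple of $\omega$, or of $\varrho$, whose integral over $D_*$ is $1$. For the moment $W$ is an unknown number, related to $U$ by (\ref{Useries}) or to $\Omega$ by (\ref{Oseries}).
\medskip

{\bf Lemma 1.} {\it Let $\tau=\varepsilon^2L$ and $\lambda=\mp\varepsilon W/2$. Up to a positive factor and an additive constant, $\Psi$ coincides on $D_*$ with
\begin{equation}\label{Phi}
\Phi(x)=\int_{D_*}\bigl(-{\cal A}\ln|x-x'|+{\cal B}+\tau\,{\cal C}\bigr)\varpi(x')\,dx'+\lambda\Bigl(x_1+\frac{\varepsilon x_1^2}2\Bigr)+H.
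\end{equation}
The functions ${\cal A},{\cal B},{\cal C}$ of $(\varepsilon,x,x')$ and $H$ of $(\varepsilon,x)$ are holomorphic for bounded $x,x'\in{\mathbb C}^2$ and small $\varepsilon$. They are invariant under a simultaneous change of sign of $x_2,x_2'$, and under that of $\varepsilon,x_1,x_1'$. At $\varepsilon=0$ one has ${\cal A}=1$, ${\cal B}={\rm const}$ and $H=H_0:=\mu(3x_1^2-x_2^2)/2$.}
\medskip

{\bf Proof.} In terms of the complete elliptic integrals of modulus $k=2/\sqrt{4+\sigma}$, we have $F_0=k{\bf K}$ and $F_1=(2/k-k){\bf K}-2{\bf E}/k$. The convergent expansions of ${\bf K}$ and ${\bf E}$ at $k=1$ (see \cite[\S19.12]{DL}) give
$$
F_j(\sigma)=a_j(\sigma)\ln\frac8{\sqrt\sigma}+b_j(\sigma),\qquad a_j=1+\frac{4j^2-1}{16}\,\sigma+\dots,\qquad b_j(0)=-2j,
$$
with $a_j,b_j$ holomorphic at zero. Since $\sigma=\varepsilon^2|x-x'|^2/(rr')$, the logarithm here equals $L-\ln|x-x'|+\frac12\ln rr'$. Define
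$$
{\cal A}=r^{\pm1/2}r'^{1/2}a_j(\sigma),\qquad {\cal B}=r^{\pm1/2}r'^{1/2}\Bigl(b_j(\sigma)+\frac12a_j(\sigma)\ln rr'\Bigr),
$$
$$
H=\mu\,\varepsilon^{-2}\Bigl(\frac{r^2}2+\frac1{\sqrt{r^2+\varepsilon^2x_2^2}}-\frac32\Bigr).
$$
Then $2\pi\Psi/\Gamma$, respectively $\Psi/(2\pi G\bar\varrho\,\varepsilon^2)$, differs by a constant from
$$
\int_{D_*}\Bigl(-{\cal A}\ln|x-x'|+{\cal B}+L\Bigl({\cal A}\mp\frac{r^2}4\Bigr)\Bigr)\varpi(x')\,dx'\mp\frac{Wr^2}4+H.
$$
In the coefficient of $L$ the terms $\varepsilon x_1$ cancel, so that
\begin{equation}\label{C}
{\cal A}\mp\frac{r^2}4=1\mp\frac14+\frac{\varepsilon x_1'}2+\varepsilon^2{\cal C}
\end{equation}
with a holomorphic $\cal C$. The terms preceding $\varepsilon^2{\cal C}$ do not depend on $x$ and contribute only a constant. This gives (\ref{Phi}). The remaining assertions are read off from the formulae. {\hfill $\Box$}
\medskip

From now on $\varepsilon$ and $\tau$ are independent variables.

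\section{From the free boundary to a holomorphic map}

Let $\mathbb D$ be the closed unit disc, with points $y=se^{i\theta}$. Denote by $E$ the complex Banach space of functions $Q$ on $\mathbb D$ that are even in $y_2$, vanish at $0$, and have finite norm
$$
\|Q\|=\sup_{y\ne y'}\frac{|Q(y)-Q(y')|}{(|y|+|y'|)\,|y-y'|}.
$$
This norm is equivalent to ${\rm ess\,sup}\,|\nabla Q|/s$. Let $E_0\subset E$ be the hyperplane of functions with zero mean on the unit circle. For small $Q\in E_0$ put
$$
Y=y\sqrt{1+Q/s^2},\qquad J=\det DY=1+\frac{\partial_sQ}{2s},\qquad X=MY-\frac1\pi\int_{\mathbb D}MY\,J\,dy.
$$
Then $\int_{\mathbb D}J\,dy=\pi$, and the Lipschitz constant of $X-My$ is $O(\|Q\|)$. Hence, for real $Q$, the map $X$ is bi-Lipschitz, and its image has area $\pi$ and centroid $0$.

For complex $Q$ the vector $d=d(y,y')=X(y)-X(y')$ lies in ${\mathbb C}^2$. We write $[d]=d_1^2+d_2^2=d^+d^-$, where $d^\pm=d_1\pm id_2$. For small $Q$, both $|d^+|$ and $|d^-|$ are comparable with $|y-y'|$, and the ratio $[d]/|M(y-y')|^2$ is within $1/2$ of $1$. So the kernels
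$$
\ell(y,y')=\ln|M(y-y')|+\frac12\ln\frac{[d]}{|M(y-y')|^2},\qquad {\bf k}(d)=\frac d{[d]}
$$
are holomorphic in $Q$, and $\nabla_y\ell=DX(y)^T{\bf k}(d)$.

Let $A(\zeta,x,x')$ and $B(\zeta,x,x')$ be bounded and holomorphic for $|x|,|x'|<\alpha+2$ and a parameter $\zeta$ near $0$. Assume that they are invariant under a simultaneous change of sign of $x_2,x_2'$. Let $w(s)$ be a measurable function with
$$
|w|_*:=\sup|w|+\int_0^1|w(s)-w(0)|\,\frac{ds}s<\infty.
$$
With $A,B$ evaluated at $(\zeta,X(y),X(y'))$ and $s'=|y'|$, define
\begin{align*}
\varphi(y)&=\int_{\mathbb D}(-A\ell+B)\,w(s')J(y')\,dy',\\
V(y)&=\int_{\mathbb D}\bigl(-A\,{\bf k}(d)-\ell\,\nabla_xA+\nabla_xB\bigr)w(s')J(y')\,dy',\\
S(y)&=\varphi(y)-\varphi(0)-V(0)\cdot(X(y)-X(0)).
\end{align*}
For real data, $\varphi(y)$ and $V(y)$ are the value and the gradient at $X(y)$ of the potential with kernel $-A\ln|x-x'|+B$ and density $w(|X^{-1}(x')|)$. By symmetry, $S$ is even in $y_2$ and $V_2(0)=0$.
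\medskip

{\bf Lemma 2.} {\it The map $(\zeta,Q)\mapsto(S,V_1(0))\in E\times{\mathbb C}$ is holomorphic and bounded by $C|w|_*$ in a neighbourhood of the origin. The neighbourhood and the constant $C$ do not depend on $w$.}
\medskip

{\bf Proof.} Suppose that a kernel is locally Lipschitz in $y\ne y'$ with constant $O(|y-y'|^{-1})$. Integrating this bound along a segment and then in $y'$, we see that its integral against a bounded density is Lipschitz in $y$, and can be differentiated under the integral sign. In particular, $\varphi$ is Lipschitz and $\nabla\varphi=DX^TV$. Hence $\nabla S=DX^T(V-V(0))$. Clearly $|V|\leqslant C|w|_*$, so the required bound follows from
\begin{equation}\label{Vest}
|V(y)-V(0)|\leqslant C|w|_*\,|y|,\qquad |y|\leqslant1/2.
\end{equation}

The observation above applies to the kernels $\ell\,\nabla_xA$, $\nabla_xB$ and $(A-A^\circ)\,{\bf k}(d)$, where $A^\circ=A(\zeta,X(y),X(y))$. As $A^\circ$ is Lipschitz in $y$, it remains to prove (\ref{Vest}) for $\int{\bf k}(d)\,wJ\,dy'$ in place of $V$. We split $w$ into $w-w(0)$ and $w(0)$.

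The components of ${\bf k}(d)$ are linear combinations of $1/d^+$ and $1/d^-$, and
$$
\Bigl|\frac1{d^\pm(y,y')}-\frac1{d^\pm(0,y')}\Bigr|=\frac{|d^\pm(y,0)|}{|d^\pm(y,y')\,d^\pm(0,y')|}\leqslant\frac{C|y|}{|y'|\,|y-y'|}.
$$
The integral of $|y'|^{-1}|y-y'|^{-1}$ over $|y'|\leqslant2|y|$ is an absolute constant, while $|y-y'|\geqslant|y'|/2$ for the other $y'$. Thus the contribution of $w-w(0)$ satisfies (\ref{Vest}).

For the constant part we use the identity
$$
\int_{\mathbb D}{\bf k}(d)\,J(y')\,dy'=-\int_0^{2\pi}\ell(y,e^{i\theta})\,\frac d{d\theta}\bigl(X_2(e^{i\theta}),-X_1(e^{i\theta})\bigr)\,d\theta,\qquad|y|\leqslant1/2.
$$
For real $Q$ this is the divergence theorem. Both sides are holomorphic in $Q$, so it holds for complex $Q$ too. The right-hand side is uniformly Lipschitz for $|y|\leqslant1/2$, and (\ref{Vest}) follows.

Finally, $S(y)$ and $V(y)$ are holomorphic in $(\zeta,Q)$ for each $y$, by dominated convergence. Difference quotients embed $E$ isometrically in a space of bounded functions. A bounded map into such a space is holomorphic as soon as all its coordinates are, by Cauchy's inequalities. {\hfill $\Box$}
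\medskip

We now return to (\ref{Phi}). Multiply $f$ and $g$ by a common positive constant so that $w=F(u(s))$ has integral $1$ over $\mathbb D$. We look for a ring with
$$
D_*=X({\mathbb D}),\qquad\varpi(X(y))=\frac1N\Bigl(r^jf(u(s))+\frac{g(u(s))}r\Bigr),\qquad r=1+\varepsilon X_1(y).
$$
The number $N$ normalizes the integral of $\varpi$. It is holomorphic in $(\varepsilon,Q)$ and equals $1$ at the origin.

The functions $f(u(s))$ and $g(u(s))$ are H\"older continuous at $s=0$. Hence Lemma 2 applies to every term of (\ref{Phi}); for the terms outside the integral we take $A=0$ and the density $1/\pi$. From here on $S$ and $V$ denote the functions associated with the whole of $\Phi$. Thus $S$ and $V_1(0)$ are holomorphic in $(\varepsilon,\tau,Q,\lambda)$.

When all these variables vanish, $\Phi$ differs by a constant from ${\cal N}+H_0$, where
$$
{\cal N}(x)=-\int_{\mathbb D}\ln|x-My'|\,w(s')\,dy'.
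$$
In this state $V(0)=0$, and $S$ is a function $c(s)$ of $s$ alone. To see this, and to describe $v=-c'$, we distinguish two cases.

In the {\it circular case} (Theorems 1 and 2(a)) we have $M=I$, $H_0=0$, and
\begin{equation}\label{v}
(sv)'=2\pi sw,\qquad v=u'/u'(1).
\end{equation}
In the {\it elliptic case} (Theorem 2(b)) we have $w=1/\pi$ and $u=1-s^2$. Inside the ellipse $M{\mathbb D}$ the potential is given by the classical formula
\begin{equation}\label{ell}
{\cal N}(x)={\cal N}(0)-\frac{\beta x_1^2+\alpha x_2^2}{\alpha+\beta},
\end{equation}
and the relation $\mu=\mu(p)$ yields $c=-hs^2$.

In both cases $c$ is a positive multiple of $u-1$. Also, $v/s$ lies between two positive constants, and $s(v/s)'$ is bounded. Therefore multiplication by $v/s$ is an automorphism of $E$.

The equation to be solved is
\begin{equation}\label{T}
T(\varepsilon,\tau;Q,\nu,\lambda):=\bigl(S-(1+\nu)c,\;V_1(0)\bigr)=0,\qquad(Q,\nu,\lambda)\in E_0\times{\mathbb C}^2.
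\end{equation}
The map $T$ is holomorphic near the origin, takes values in $E\times{\mathbb C}$, and vanishes at the origin.

\section{The linearized equation}

In this section $\varepsilon=\tau=0$. Let $\varphi_w,V_w,S_w$ be the functions of Lemma 2 for $A=1$, $B=0$. Since $H_0$ is a quadratic form,
$$
S=N^{-1}S_w+H_0(MY),\qquad H_0(MY)=H_0(My)(1+Q/s^2).
$$
In particular, $S$ does not depend on $\lambda$. Denote by $\Lambda:E_0\times{\mathbb C}\to E$ the derivative of $S-(1+\nu)c$ with respect to $(Q,\nu)$ at the origin.

A dot will denote the derivative at $0$ in the direction $Q$. We put $q=Q/(2s)$ and $\eta=\dot Y=qy/s$. Both are Lipschitz and vanish at $0$, and $\dot J={\rm div}\,\eta$. Differentiation of the integral $\varphi_w$ gives
\begin{equation}\label{dphi}
\dot\varphi_w(y)=\nabla{\cal N}(My)\cdot M\eta(y)+Z(My),\qquad
Z(x)=-\int_{\mathbb D}{\rm div}_{y'}\bigl(\eta(y')\ln|x-My'|\bigr)\,w(s')\,dy'.
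\end{equation}
The function $Z$ is continuous in the plane, is harmonic outside $M{\mathbb D}$, and grows at most logarithmically. Consequently,
\begin{equation}\label{Lambda}
\Lambda(Q,\nu)=-vq+KQ-\dot N\,S_w|_{Q=0}-\nu c,\qquad KQ=Z(My)-Z(0)-b\,(My)_1,
\end{equation}
where $b$ is the first component of $\dot V_w(0)$.
\medskip

{\bf Lemma 3.} {\it The operator $\Lambda$ is Fredholm of index zero.}
\medskip

{\bf Proof.} The map $Q\mapsto vq$ is an automorphism of $E$, and $E_0$ has codimension one. So it suffices to show that $K:E_0\to E$ is compact.

First we reduce to the case where $w$ is constant near $s=0$. This is already so in the elliptic case. In the circular case,
$$
KQ=\dot S_w+\frac{\pi Q}{s^2}\int_0^sw(t)\,t\,dt.
$$
This expression is linear in $w$, and Lemma 2 with Cauchy's inequality gives $\|K\|\leqslant C|w|_*$ for any $w$. If $w$ is replaced by $w(0)$ on $[0,s_0]$, the change tends to zero in the norm $|\cdot|_*$ as $s_0\to0$. Since a norm limit of compact operators is compact, the reduction follows.

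Let $w$ be constant on $[0,s_0]$. Differentiating $\nabla\varphi_w=DX^TV_w$ with respect to $Q$ and comparing with (\ref{dphi}), we obtain, almost everywhere in $\mathbb D$,
$$
(\nabla Z)(My)=\dot V_w(y)-D^2{\cal N}(My)\,M\eta(y).
$$
Here $D^2{\cal N}$ is bounded, by radial symmetry or by (\ref{ell}), and
$$
\dot V_w(y)=-\int_{\mathbb D}\Bigl(D{\bf k}(M(y-y'))\,M(\eta(y)-\eta(y'))+{\bf k}(M(y-y'))\,{\rm div}\,\eta(y')\Bigr)w(s')\,dy'.
$$
For $\|Q\|\leqslant1$ the integrand is $O(|y-y'|^{-1})$, and its local Lipschitz constant in $y$ is $O(|y-y'|^{-2})$. The functions $\dot V_w$ are therefore uniformly bounded and have a common modulus of continuity $Ct(1+|\ln t|)$. By the Arzel\`a--Ascoli theorem, every bounded sequence in $E_0$ has a subsequence along which $\dot V_w$ and $\eta$ converge uniformly. Along it, $\nabla Z$ converges in $L^\infty(M{\mathbb D})$.

In (\ref{dphi}), the constant $w(0)$ contributes an integral over the unit circle, and $w-w(0)$ vanishes for $s<s_0$. Hence $Z$ is harmonic in $M\{s<s_0\}$, and along our subsequence its second derivatives converge uniformly in $M\{s\leqslant s_0/2\}$. As $KQ\in E$ is $O(s^2)$, we have $\nabla Z(0)=(b,0)$. It follows that $\nabla(KQ)/s$ converges in $L^\infty({\mathbb D})$, that is, $KQ$ converges in $E$. {\hfill $\Box$}
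\medskip

{\bf Lemma 4.} {\it The kernel of $\Lambda$ is trivial.}
\medskip

{\bf Proof.} Let $\Lambda(Q,\nu)=0$, and let $q_n(s)$, $n\geqslant0$, be the coefficients of $\cos n\theta$ in $q$. They are Lipschitz, $q_n(0)=0$, and $q_0(1)=0$.

{\it The circular case.} Here $S_w|_{Q=0}=c$. Extend $w$ by zero and $v$ by $1/s$ to $s>1$; then $(sv)'=2\pi sw$ for almost all $s>0$. By (\ref{dphi}), $\Delta Z=2\pi({\rm div}(w\eta)-w\,{\rm div}\,\eta)$ in the plane. So the Fourier coefficients of $Z$ satisfy
\begin{equation}\label{Zn}
(sZ_n')'-\frac{n^2}sZ_n=2\pi\bigl((swq_n)'-w\,(sq_n)'\bigr)
\end{equation}
in the sense of distributions. With $e=\dot N+\nu$, the equation $\Lambda(Q,\nu)=0$ reads
\begin{equation}\label{qn}
vq_n=Z_n-\delta_{n1}\,bs-\delta_{n0}\,(Z(0)+ec),\qquad0<s\leqslant1.
\end{equation}
For $n\geqslant1$ we have $Z_n={\rm const}\cdot s^{-n}$ when $s\geqslant1$, and we use (\ref{qn}) to extend $q_n$ to a locally Lipschitz function on $(0,\infty)$.

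Substitution of (\ref{qn}) into (\ref{Zn}) gives
$$
(svq_n'-vq_n)'=\frac{n^2v}s\,q_n-2\pi w\,(sq_n)'+\delta_{n0}\,e\,(sv)'.
$$
The right-hand side is locally bounded, so $svq_n'$ is locally Lipschitz. Multiplying by $v$ and using $2\pi w=v'+v/s$, we arrive at
\begin{equation}\label{sturm}
(sv^2q_n')'-(n^2-1)\frac{v^2}s\,q_n=\delta_{n0}\,e\,v\,(sv)'.
\end{equation}
This holds on $(0,\infty)$ for $n\geqslant1$, and on $(0,1)$ for $n=0$.

For $n\geqslant2$, multiply (\ref{sturm}) by $\bar q_n$ and integrate. There are no boundary terms, since $v=O(s)$ at zero and $q_n={\rm const}\cdot s^{1-n}$ for $s\geqslant1$. We get
$$
\int_0^\infty\Bigl(s|q_n'|^2+\frac{n^2-1}s|q_n|^2\Bigr)v^2\,ds=0,
$$
so $q_n=0$.

For $n=1$, the function $sv^2q_1'$ is constant and tends to $0$ as $s\to0$. Hence $q_1=q_1(0)=0$.

For $n=0$, the function $es/2$ solves (\ref{sturm}). The difference $\chi=q_0-es/2$ is Lipschitz, vanishes at $0$, and satisfies
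$$
sv^2\chi'=-\int_0^sv(t)^2\chi(t)\,\frac{dt}t.
$$
Since $v\sim\pi w(0)s$ as $s\to0$, this gives $\sup|\chi'|\leqslant\frac12\sup|\chi'|$ on a short interval $(0,s_1)$. So $\chi$ vanishes there, and then on all of $(0,1)$ by uniqueness for a linear ODE. The condition $q_0(1)=0$ now forces $e=0$ and $q_0=0$.

Thus $Q=0$. Then $\dot N=0$, and $\nu=e=0$.

{\it The elliptic case.} Here $N\equiv1$, $v=2hs$, and the divergence theorem gives
$$
Z(x)=-\frac1\pi\int_0^{2\pi}\ln|x-Me^{i\theta'}|\;q(e^{i\theta'})\,d\theta'.
$$
From $Me^{i\theta}=\frac{\alpha+\beta}2(e^{i\theta}+\kappa e^{-i\theta})$ we obtain
$$
\ln|Me^{i\theta}-Me^{i\theta'}|=\ln\frac{\alpha+\beta}2-\sum_{n\geqslant1}\frac{\cos n(\theta-\theta')+\kappa^n\cos n(\theta+\theta')}n.
$$
For $n\geqslant2$, the $n$-th harmonic of (\ref{Lambda}) on the unit circle is therefore $\bigl((1+\kappa^n)/n-2h\bigr)q_n(1)$. By the assumption in (b), $q(e^{i\theta})=q_1(1)\cos\theta$.

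Another application of the divergence theorem now gives $Z=-\alpha\,q_1(1)\,\partial_1{\cal N}$, which is linear in the ellipse by (\ref{ell}). So $KQ$ is both linear and $O(s^2)$, and hence zero. Equation (\ref{Lambda}) becomes $Q=\nu s^2$. Since $Q\in E_0$, we conclude that $\nu=0$ and $Q=0$. {\hfill $\Box$}

\section{Proof of the convergence theorems}

By Lemmas 3 and 4, $\Lambda$ is an isomorphism. At $\varepsilon=\tau=0$ the first component of $T$ does not depend on $\lambda$, and $\partial V_1(0)/\partial\lambda=1$. Hence the derivative $T'$ of $T$ with respect to $(Q,\nu,\lambda)$ at the origin is triangular and invertible. By the implicit function theorem in complex Banach spaces, (\ref{T}) has a unique small solution $(Q,\nu,\lambda)$, and it is holomorphic in $(\varepsilon,\tau)$ near the origin. It is real for real $\varepsilon,\tau$, because $T$ commutes with complex conjugation.

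By Lemma 1, the equation (\ref{T}) is invariant under the substitution
$$
\varepsilon\to-\varepsilon,\qquad\lambda\to-\lambda,\qquad Q(y_1,y_2)\to Q(-y_1,y_2).
$$
Uniqueness implies that $\lambda$ is odd in $\varepsilon$. Therefore $\mp2\lambda/\varepsilon$ is a holomorphic function $W(\varepsilon^2,\tau)$.

Now let $\varepsilon>0$ be small, put $\tau=\varepsilon^2L$, and define $U$ or $\Omega$ by (\ref{Useries}) or (\ref{Oseries}). The equation (\ref{T}) says that $V(0)=0$ and
$$
\Phi(X(y))-\Phi(X(0))=(1+\nu)\,c(s).
$$
Recall that $c$ is a positive multiple of $u-1$. By Lemma 1, $\Psi$ is constant on $\partial D$, attains its maximum over $D$ at the point $X(0)$, and satisfies $\xi=u(s)$ at the point $X(y)$. In view of the definition of $\varpi$, we have solved (\ref{steady}), respectively (\ref{grav}).

It remains to regroup the Taylor series $Q=\sum Q_{il}\,\varepsilon^i\tau^l$. By Cauchy's inequalities, $\|Q_{il}\|\leqslant C\delta^{-i-l}$ for some $\delta>0$. Hence, after the substitution $\tau=\varepsilon^2L$, the double series converges absolutely and uniformly in $E$ on the set
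$$
|\varepsilon|\leqslant\delta/2,\qquad|\varepsilon^2\ln(8/\varepsilon)|\leqslant\delta/2.
$$
This set contains a sector of any given finite opening and small enough radius. Collecting the terms with $i+2l=k$, we obtain (\ref{Qseries}) with
$$
Q_k=\sum_{l\leqslant k/2}Q_{k-2l,\,l}\,L^l.
$$
In the same way, the Taylor series $W=\sum W_{il}\,\varepsilon^{2i}\tau^l$ gives (\ref{Useries}) with $P_k=\sum_{l\leqslant k}W_{k-l,\,l}L^l$. This proves Theorems 1 and 2. {\hfill $\Box$}
\medskip

{\bf Remark 1.} These are the only formal series of their kind. Suppose that $(Q,\nu,\lambda)=\sum_{k\geqslant1}z_k(L)\varepsilon^k$ formally solves (\ref{T}) with $\tau=\varepsilon^2L$, where the $z_k$ are polynomials of any degree. The coefficient of $\varepsilon^k$ in (\ref{T}) expresses $T'z_k$ through $L,z_1,\dots,z_{k-1}$. So the $z_k$ are determined uniquely, and the formal solution is the convergent one.
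\medskip

{\bf Remark 2.} For nearly circular cross-sections, the small parameter is often taken to be the mean $\tilde\varepsilon$ of the polar radius of $\partial D$ about the centroid, as in \cite{HP}. We have $\tilde\varepsilon=\varepsilon t$, where
$$
t=\frac1{2\pi}\int_0^{2\pi}[X]^{-1/2}\bigl(X_1\partial_\theta X_2-X_2\partial_\theta X_1\bigr)\Big|_{s=1}d\theta
$$
is holomorphic in $(\varepsilon,\tau)$ and equals $1$ at the origin. The map $(\varepsilon,\tau)\mapsto(\varepsilon t,\,t^2(\tau-\varepsilon^2\ln t))$ is locally biholomorphic. It takes $(\varepsilon,\varepsilon^2L)$ to $(\tilde\varepsilon,\tilde\varepsilon^2\ln(8/\tilde\varepsilon))$, and $L=\ln(8/\tilde\varepsilon)+\ln t$. Hence the series for $U$, $\Omega^2$ and $Q$ also converge when re-expanded in $\tilde\varepsilon$ and $\ln\tilde\varepsilon$.

\section{Examples}

We compute $W(0,\tau)$ for the two rings with $f=1$, $g=0$, $\mu=0$. This function generates the coefficients of $L^k$ in the polynomials $P_k$. Here $\varpi=r^j/\pi$, because the centroid of $D_*$ is at the origin.

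At $\varepsilon=0$ we have $\lambda=0$, and the term $\tau\cal C$ in (\ref{Phi}) contributes $\tau(c_1x_1^2+c_2x_2^2)$ plus a constant. By (\ref{C}),
$$
(c_1,c_2)=\Bigl(-\frac3{16},\frac3{16}\Bigr)\quad\text{for }j=1,\qquad(c_1,c_2)=\Bigl(\frac9{16},-\frac1{16}\Bigr)\quad\text{for }j=0.
$$
In this section $\alpha$ and $\beta=1/\alpha$ denote the semi-axes of a variable ellipse, and again $\kappa=(\alpha-\beta)/(\alpha+\beta)$. Thus $\alpha^2=(1+\kappa)/(1-\kappa)$. By (\ref{ell}), the level curves of $\Phi$ inside the ellipse are similar to its boundary if and only if
\begin{equation}\label{kappa}
\kappa=\tau(c_1\alpha^2-c_2\beta^2).
\end{equation}
For small $\tau$ this gives a small solution of (\ref{T}). By uniqueness, $D_*$ is this ellipse when $\varepsilon=0$. For $j=1$ it is the Moore--Saffman vortex in a uniform strain \cite{MS}.

Let $\langle\cdot\rangle$ denote the mean over $(x,x')\in D_*\times D_*$. For the unit disc, $\langle\ln|x-x'|\rangle=-1/4$. The mean of $\ln|\alpha\cos\theta+i\beta\sin\theta|$ over $\theta$ is $\ln\frac{\alpha+\beta}2$. So for an arbitrary ellipse
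\begin{equation}\label{means}
\langle\ln|x-x'|\rangle=\ln\frac{\alpha+\beta}2-\frac14,\qquad\Bigl\langle\frac{(x_1-x_1')^2}{|x-x'|^2}\Bigr\rangle=\frac\alpha{\alpha+\beta},
\end{equation}
where the second formula follows from the first by applying $\alpha\,\partial_\alpha$. For our ellipse these means are $-\frac12\ln(1-\kappa^2)-\frac14$ and $(1+\kappa)/2$.

Finally, for small real $\varepsilon,\tau$ the function $\Phi$ is constant on $\partial D_*$, so $\int_{D_*}\partial_1\Phi\,dx=0$. This means that
\begin{equation}\label{force}
\pm\frac{\varepsilon W}2=\bigl\langle r'^j\,\partial_{x_1}(-{\cal A}\ln|x-x'|+{\cal B}+\tau{\cal C})\bigr\rangle.
\end{equation}

{\bf Example 1.} For Kelvin's vortex ring ($j=1$), we expand in $\varepsilon$ and symmetrize in $x,x'$:
$$
\bigl\langle r'\partial_{x_1}(-{\cal A}\ln|x-x'|+{\cal B})\bigr\rangle=\frac\varepsilon2\Bigl\langle\frac{(x_1-x_1')^2}{|x-x'|^2}-\ln|x-x'|-1\Bigr\rangle+O(\varepsilon^2).
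$$
Next, ${\cal A}=(rr')^{1/2}+\frac3{16}\varepsilon^2|x-x'|^2(rr')^{-1/2}+O(\varepsilon^4)$ and $\langle x_1\rangle=0$. Hence
$$
\langle r'\partial_{x_1}{\cal A}\rangle=\frac\varepsilon2-\frac{3\varepsilon^3}{32}\langle|x-x'|^2\rangle+O(\varepsilon^4),\qquad\langle r'\partial_{x_1}{\cal C}\rangle=-\frac{3\varepsilon}{32}\langle|x-x'|^2\rangle+O(\varepsilon^2).
$$
Divide (\ref{force}) by $\varepsilon/2$ and let $\varepsilon\to0$. On the ellipse $\langle|x-x'|^2\rangle=(\alpha^2+\beta^2)/2$, so (\ref{kappa}) and (\ref{means}) give
$$
W(0,\tau)=-\frac14+\kappa+\frac12\ln(1-\kappa^2),\qquad\kappa\,\frac{1-\kappa^2}{1+\kappa^2}=-\frac{3\tau}8.
$$
Therefore
$$
W(0,\tau)=-\frac14-\frac38\,\tau-\frac9{128}\,\tau^2-\frac{27}{256}\,\tau^3-\frac{729}{16384}\,\tau^4-\dots
$$
The first two coefficients are those of Kelvin and Dyson in (\ref{dyson}). The third shows that the terms omitted from the bracket in (\ref{dyson}) are asymptotic to $-\frac9{128}\varepsilon^4L^2$.

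The equation $-\kappa=\frac{3\tau}8(1+2\kappa^2+2\kappa^4+\dots)$ shows that $-\kappa$ is an odd series in $\tau$ with all odd coefficients positive. Hence all Taylor coefficients of $W(0,\tau)$ are strictly negative, and $\deg P_k=k$ for every $k$.
\medskip

{\bf Example 2.} For the Poincar\'e--Dyson ring ($j=0$) we have ${\cal A}=\sqrt{r'/r}\,(1-\sigma/16)+O(\varepsilon^4)$. The same computation gives
$$
\bigl\langle\partial_{x_1}(-{\cal A}\ln|x-x'|+{\cal B})\bigr\rangle=\frac\varepsilon2\Bigl\langle\frac{(x_1-x_1')^2}{|x-x'|^2}+\ln|x-x'|+1\Bigr\rangle+O(\varepsilon^2),
$$
$$
\langle\partial_{x_1}{\cal C}\rangle=\frac{3\varepsilon}{16}\langle x_2^2-3x_1^2\rangle+O(\varepsilon^2).
$$
Consequently,
$$
W(0,\tau)=-\frac54-\frac\kappa2+\frac12\ln(1-\kappa^2)+\frac{3\tau}{32}(3\alpha^2-\beta^2),\qquad\kappa=\frac\tau{16}(9\alpha^2+\beta^2).
$$
The expansions begin with
$$
\kappa=\frac58\,\tau+\frac58\,\tau^2+\dots,\qquad W(0,\tau)=-\frac54-\frac\tau8-\frac{5\tau^2}{128}+\dots
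$$
These can be compared with the computer algebra results in \cite[Tables A1, A2]{HP}. The numbers $5/8$, $5/8$ and $-1/8$ are the leading coefficients of the polynomials denoted there by $\beta_{22}$, $\beta_{42}$ and $\Omega_4$. After the change of parameter in Remark 2, computed with their $\beta_{22}$, the number $-5/128$ reproduces the second coefficient $365/1536$ of $\Omega_6$.

\end{document}
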